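\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\e{\epsilon}
\newcommand{\SVC}{\textnormal{SVC}}
\newcommand{\twr}{\textnormal{twr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calF}{\mathcal{F}}

\begin{document}
\title[The bound in R\"odl's theorem for hypergraphs]{The bound in R\"odl's theorem for hypergraphs of bounded slicewise VC-dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set of vertices in a hypergraph is $\e$-homogeneous if it induces edge density at most $\e$ or at least $1-\e$. Gishboliner, Shapira and Wigderson showed that a $3$-uniform hypergraph on $n$ vertices whose links have bounded VC-dimension contains an $\e$-homogeneous set of size $\delta n$, and they asked for the optimal dependence of $\delta$ on $\e$. We show that this dependence is single exponential: $\delta=2^{-\e^{-\Theta(1)}}$, where the power of $\e^{-1}$ lies between two absolute constants, however large the bound on the VC-dimension is. More generally, for $k$-uniform hypergraphs of bounded slicewise VC-dimension, the optimal value of $\delta^{-1}$ is a tower of height exactly $k-1$.
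\end{abstract}
\maketitle

\section{Introduction}

Call a set $U$ of vertices in a $k$-uniform hypergraph \emph{$\e$-homogeneous} if the proportion of $k$-subsets of $U$ which are edges is at most $\e$ or at least $1-\e$. A theorem of R\"odl \cite{Rodl} says that a graph on $n$ vertices omitting a fixed induced subgraph has an $\e$-homogeneous set of size $\delta n$, where $\delta>0$ does not depend on $n$. The size of $\delta$ has been studied intensively, in part because of its connection to the Erd\H{o}s--Hajnal problem (see \cite{FS}). For graphs of bounded VC-dimension, Nguyen, Scott and Seymour \cite{NSS} proved that $\delta$ can be taken polynomial in $\e$, following earlier work of Fox, Pach and Suk \cite{FPS}.

R\"odl observed that his theorem fails for $3$-uniform hypergraphs. For example, the cyclic triangles of a random tournament contain no clique on four vertices, yet they have density about $1/4$ on every set of linear size. The theorem can be recovered under the following hypothesis.

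\begin{definition}
Let $H=(V,E)$ be a $k$-uniform hypergraph. The \emph{link} of a set $S$ of $k-2$ vertices is the graph on $V$ whose edges are the pairs $uv$ with $S\cup\{u,v\}\in E$. The \emph{slicewise VC-dimension} of $H$, denoted $\SVC(H)$, is the largest VC-dimension of a link.
\end{definition}

Hypergraphs of bounded slicewise VC-dimension have vertex partitions of bounded size in which almost every $k$-tuple of parts has density near $0$ or $1$. This was shown by Chernikov and Towsner \cite{CT}. For $k=3$, Terry and Wolf \cite{TW} gave a Wowzer type bound on the number of parts, and Terry \cite{Terry1} gave a double exponential one. Gishboliner, Shapira and Wigderson \cite{GSW} obtained a single exponential bound in every uniformity. From this they deduced an analogue of R\"odl's theorem for $3$-uniform hypergraphs \cite[Theorem 4.5]{GSW}. Their hypothesis is phrased in terms of a forbidden tripartitely induced subgraph, which serves to bound the VC-dimension of the links. They then asked for the optimal dependence of $\delta$ on $\e$ \cite[Problem 4.6]{GSW}.

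To state the question precisely, let $\delta_{k,d}(\e)$ be the supremum of all $\delta$ such that every sufficiently large $k$-uniform hypergraph $H=(V,E)$ with $\SVC(H)\leq d$ has an $\e$-homogeneous set of size at least $\delta|V|$. The usual way to bound such a quantity is to apply Ramsey's theorem to the parts of a partition. The error in the partition must then be polynomially small in a Ramsey number. Since the Ramsey number and the size of the partition are each at least exponential in the worst case, this method cannot give better than a double exponential bound for $\delta_{3,d}(\e)^{-1}$.

In this paper we show that the true dependence is single exponential. We also determine the tower height in every uniformity. Set $\twr_1(x)=x$ and $\twr_{i+1}(x)=2^{\twr_i(x)}$.

\begin{theorem}\label{thm:main}
For all $k\geq 3$ and $d\geq 1$ there is $C=C(k,d)$ such that for all $0<\e<1/2$,
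$$
\delta_{k,d}(\e)^{-1}\leq \twr_{k-1}(C\e^{-25}).
$$
For all $k\geq 3$ there are $d_0$ and $c>0$ such that for all $d\geq d_0$ and all sufficiently small $\e$,
$$
\delta_{k,d}(\e)^{-1}\geq \twr_{k-1}(c\e^{-1/k}).
$$
When $k=3$, the lower bound holds with $d_0=8$ and with $\e^{-1}$ in place of $\e^{-1/3}$.
\end{theorem}

In particular, for $d\geq 8$ and small $\e$,
$$
2^{-C\e^{-25}}\leq \delta_{3,d}(\e)\leq 2^{-c\e^{-1}}.
$$
The dimension $d$ affects only the constant $C$, and not the power of $\e$. The same is true of the following Ramsey bound, which comes out of the proof.

\begin{corollary}\label{cor:ramsey}
For all $k\geq 3$ and $d\geq 1$ there is $C=C(k,d)$ such that every $k$-uniform hypergraph $H$ with $\SVC(H)\leq d$ and at least $\twr_{k-1}(C\ell^{25})$ vertices has a clique or an independent set of size $\ell$.
\end{corollary}

Ramsey bounds of this tower height, with a power of $\ell$ depending on $d$, follow from the Erd\H{o}s--Rado argument \cite{ER} and the main result of \cite{NSS}; see also Sun, Wang and Zeng \cite{SWZ}.

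The proof for $k=3$ has two parts. First, we use Haussler's packing lemma \cite{Haussler} to find a binary tree inside $H$ on which the status of a triple is determined by one of its vertices and by the node at which the other two branch. Second, we find a homogeneous set of leaves in such a tree. The point of the second part is that pairs of leaves fall into only polynomially many classes, so that fixing the class of a pair controls all lower levels of the tree at a very small cost.

The use of the packing lemma inside links follows \cite{GSW}. A polynomial bound on the number of classes of pairs, derived from the VC-dimension of a reduced structure, was obtained by Terry \cite{Terry2} in the setting of strong regularity. One union bound in Subsection \ref{ss:three} is modelled on an argument of Dragani\'c and Sudakov \cite{DS}. For $k\geq 4$ we run the Erd\H{o}s--Rado argument with sets in place of vertices. The lower bounds use examples of Conlon, Fox, Pach, Sudakov and Suk \cite{CFPSS}.

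Theorem \ref{thm:main} determines the form of $\delta_{3,d}(\e)$, but not the power of $\e$ in the exponent. We leave this as a problem.

\begin{problem}
For large fixed $d$, what is the least $\alpha$ such that $\delta_{3,d}(\e)\geq 2^{-\e^{-\alpha-o(1)}}$?
\end{problem}

\section{Preliminaries}

This section fixes notation (Subsection \ref{ss:notation}), collects the facts about VC-dimension that we need (Subsection \ref{ss:vc}), and reduces the upper bounds to a statement about sequences of sets (Subsection \ref{ss:systems}).

\subsection{Notation}\label{ss:notation}

All vertex sets are finite and nonempty, logarithms are in base $2$, and $[n]=\{1,\ldots,n\}$. We write \emph{$k$-graph} for $k$-uniform hypergraph. The uniform probability measure on a nonempty set $X$ is denoted $u_X$.

Given a $k$-graph $H=(V,E)$, we let $h:V^k\to\{0,1\}$ be its indicator function. Thus $h(x_1,\ldots,x_k)=1$ if and only if $\{x_1,\ldots,x_k\}\in E$. The function $h$ is symmetric, and it vanishes on tuples with a repeated entry.

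The \emph{nodes} of the binary tree of depth $m$ are the binary strings $\sigma$ of length $|\sigma|\leq m$, and its \emph{leaves} are the strings of length $m$. The \emph{children} of $\sigma$ are $\sigma0$ and $\sigma1$. We write $\alpha|i$ for the prefix of $\alpha$ of length $i$, and $\alpha\wedge\beta$ for the longest common prefix of $\alpha$ and $\beta$. A node is \emph{below} $\sigma$ if it has $\sigma$ as a prefix. We call $(\alpha;\beta,\gamma)$ a \emph{fork} if $\alpha,\beta,\gamma$ are distinct leaves and $\alpha$ is not below $\beta\wedge\gamma$. Any three distinct leaves form a fork in exactly one way, up to exchanging $\beta$ and $\gamma$.

\subsection{VC-dimension and packing}\label{ss:vc}

Let $\calF$ be a family of functions $X\to\{0,1\}$. Its \emph{VC-dimension} is the largest size of a set $A\subseteq X$ such that every function $A\to\{0,1\}$ is the restriction of a member of $\calF$. The VC-dimension of a graph is that of the indicator functions of its neighborhoods. So $\SVC(H)\leq d$ says that for all $x_1,\ldots,x_{k-2}\in V$, the family
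$$
\{h(x_1,\ldots,x_{k-2},y,\cdot):y\in V\}
$$
has VC-dimension at most $d$. This property is preserved when $h$ is pulled back along an arbitrary map into $V$.

\begin{lemma}[Sauer--Shelah \cite{Sauer,Shelah}]\label{lem:sauer}
If $\calF$ has VC-dimension at most $d$ and $x_1,\ldots,x_L\in X$, then there are at most $(L+1)^d$ vectors $(f(x_1),\ldots,f(x_L))$ with $f\in\calF$.
\end{lemma}

\begin{lemma}[Haussler \cite{Haussler}]\label{lem:haussler}
Suppose $\calF$ has VC-dimension at most $d$, where $d\geq 1$. Let $\mu$ be a probability measure on $X$ and let $0<\eta\leq 1$. Then $\calF$ can be partitioned into at most $(60/\eta)^d$ classes so that $\mu(f\neq f')\leq\eta$ whenever $f$ and $f'$ are in the same class.
\end{lemma}

This is Haussler's bound $e(d+1)(4e/\eta)^d$ on the size of an $\eta/2$-separated subfamily, applied to a maximal such subfamily.

For $k\geq 4$ we will also use the partition theorem of \cite{GSW}. We need it for a product of $k$ arbitrary sets, and we give a short proof of this form in the appendix.

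\begin{proposition}\label{prop:partition}
For all $k\geq 2$ and $d\geq 1$ there is $B=B(k,d)$ such that the following holds. Suppose $H=(V,E)$ is a $k$-graph with $\SVC(H)\leq d$, the sets $X_1,\ldots,X_k\subseteq V$ are nonempty, and $0<\eta\leq 1/2$. Then there are partitions of the sets $X_i$, each with at most $2^{\eta^{-B}}$ parts, and a $\{0,1\}$-valued function which is constant on each product of parts and agrees with $h$ on all but an $\eta$ proportion of $X_1\times\cdots\times X_k$.
\end{proposition}

\subsection{Homogeneous systems}\label{ss:systems}

\begin{definition}
Let $H=(V,E)$ be a $k$-graph and let $\ell\geq k$. An \emph{$(\ell,\gamma)$-system} in $H$ is a sequence $W_1,\ldots,W_\ell$ of subsets of $V$, each of size at least $\gamma|V|>0$, such that for some $c\in\{0,1\}$,
$$
\sum_{i_1<\cdots<i_k}(u_{W_{i_1}}\times\cdots\times u_{W_{i_k}})(h\neq c)\leq\frac1\ell.
$$
\end{definition}

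The sets $W_i$ are allowed to overlap.

\begin{lemma}\label{lem:system}
Suppose $k\geq 3$ and $H$ is a $k$-graph on $n$ vertices with an $(\ell,\gamma)$-system.
\begin{enumerate}[(a)]
\item If $\ell\geq 3k^2/\e$ and $n$ is sufficiently large in terms of $k$ and $\gamma$, then $H$ has an $\e$-homogeneous set of size at least $\gamma n/2$.
\item If $\gamma n\geq\ell^2$, then $H$ has a clique or an independent set of size $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), assign to each vertex $v$, independently, at most one index from $[\ell]$. The index $i$ is assigned with probability $\gamma n/(\ell|W_i|)\leq 1/\ell$ if $v\in W_i$, and with probability $0$ otherwise. Let $U$ be the set of vertices which receive an index. The expected number of ordered $k$-tuples of distinct vertices of $U$ on which $h\neq c$ is at most
$$
\Big(\frac{\gamma n}{\ell}\Big)^k\Big(\ell^k\cdot\frac1\ell+\binom k2\ell^{k-1}\Big)\leq\frac{\e}{3}(\gamma n)^k.
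$$
Here the first term accounts for tuples with distinct indices and the second for all other tuples. By Markov's inequality, with probability at least $1/2$ there are at most $(2\e/3)(\gamma n)^k$ such tuples. By Chebyshev's inequality, $|U|=(1+o(1))\gamma n$ with probability $1-o(1)$. Any $U$ with both properties is as required.

For (b), choose $x_i\in W_i$ uniformly and independently. The probability that two of these vertices coincide is at most $\binom\ell2/(\gamma n)<1/2$. The probability that $h\neq c$ on some $k$ of them is at most $1/\ell<1/2$. So with positive probability neither happens.
\end{proof}

\section{Proof of the upper bound}

We will prove the following more precise statement.

\begin{theorem}\label{thm:main2}
For all $k\geq 3$ and $d\geq 1$ there is $C=C(k,d)$ such that for all $\ell\geq k$, every $k$-graph $H$ with $\SVC(H)\leq d$ has an $(\ell,\gamma)$-system with $\gamma^{-1}=\twr_{k-1}(C\ell^{25})$.
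\end{theorem}

The upper bound in Theorem \ref{thm:main} follows from this and Lemma \ref{lem:system}(a), with $\ell=\lceil 3k^2/\e\rceil$. Corollary \ref{cor:ramsey} follows from this and Lemma \ref{lem:system}(b).

Most of the work is in the case $k=3$. In Subsection \ref{ss:boxes} we find sets $Y_0$ and $Y_1$ such that for $y\in Y_0$ and $z\in Y_1$, the value $h(x,y,z)$ essentially depends on $x$ alone. The error is $2^{-K}$ and the sets have relative size $2^{-O(K^3)}$. This is efficient enough to be iterated to depth $m$, with an error small enough for a union bound over all triples of leaves. In Subsection \ref{ss:trees} we show that the resulting tree has a homogeneous set of leaves whose size is polynomial in $m$. The two steps are combined in Subsection \ref{ss:three}, and Subsection \ref{ss:higher} treats $k\geq 4$. We have made no attempt to optimize the exponent $25$.

\subsection{Splitting a set of vertices}\label{ss:boxes}

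\begin{lemma}\label{lem:box}
For all $d\geq 1$ there are $K_0$ and $C_1$ such that the following holds for all integers $K\geq K_0$. Suppose $H=(V,E)$ is a $3$-graph with $\SVC(H)\leq d$, $\mu$ is a probability measure on $V$, and $Y\subseteq V$ is nonempty. Then there are $Y_0,Y_1\subseteq Y$, each of size at least $2^{-C_1K^3}|Y|$, and a function $g:V\to\{0,1\}$ such that
\begin{equation}\label{eq:box}
(\mu\times u_{Y_0}\times u_{Y_1})\{(x,y,z):h(x,y,z)\neq g(x)\}\leq 13\cdot 2^{-K}.
\end{equation}
\end{lemma}

\begin{proof}
Set $\theta=2^{-K}$, $L=\theta^{-2}$ and $r=\lceil d\log(L+1)\rceil$, so that $r=O_d(K)$. Choose $x_1,\ldots,x_L$ independently according to $\mu$. A \emph{test} is a sequence $\tau$ of at most $r$ elements of $[L]\times\{0,1\}$. There are at most $(2L+1)^r$ tests. For $y\in Y$, let
$$
Z_\tau(y)=\{z\in Y:h(x_i,y,z)=c\text{ for every }(i,c)\text{ in }\tau\}.
$$
Say that $x$ \emph{splits} $Z_\tau(y)$ if $h(x,y,\cdot)$ takes each of the values $0$ and $1$ on more than $\theta|Z_\tau(y)|$ elements of $Z_\tau(y)$.

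We claim that for each $y$ there is a test $\tau$ such that $|Z_\tau(y)|\geq\theta^r|Y|$ and no $x_i$ splits $Z_\tau(y)$. Start with the empty test, and keep track of the number of distinct vectors $(h(x_i,y,z))_{i\in[L]}$ with $z\in Z_\tau(y)$. By Lemma \ref{lem:sauer}, this number is initially at most $2^r$. If some $x_i$ splits $Z_\tau(y)$, append $(i,c)$ to $\tau$, choosing $c$ so that at most half of the vectors survive. More than a $\theta$ proportion of $Z_\tau(y)$ survives. The process stops after at most $r$ steps, which proves the claim.

Now fix $y$ and $\tau$, and condition on the points $x_i$ named in $\tau$. This determines $Z_\tau(y)$. If the vertices which split it have $\mu$-measure greater than $\theta$, then the probability that no $x_i$ splits it is at most $(1-\theta)^{L-r}$. For $K_0$ large, $(2L+1)^r(1-\theta)^{L-r}\leq 1/2$. We may therefore fix $x_1,\ldots,x_L$ so that at least half of the vertices $y\in Y$ have a test $\tau$ with
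\begin{equation}\label{eq:test}
|Z_\tau(y)|\geq\theta^r|Y|\qquad\text{and}\qquad\mu\{x:x\text{ splits }Z_\tau(y)\}\leq\theta.
\end{equation}
By the pigeonhole principle, a single test $\tau$ satisfies \eqref{eq:test} for all $y$ in a set $Y'$ of size at least $|Y|/(2(2L+1)^r)$. Write $Z(y)=Z_\tau(y)$. For $y\in Y'$, let $g_y(x)$ be a majority value of $h(x,y,\cdot)$ on $Z(y)$. Then
$$
(\mu\times u_{Z(y)})\{(x,z):h(x,y,z)\neq g_y(x)\}\leq 2\theta.
$$

We next remove the dependence of $Z(y)$ on $y$. For each $x_i$ named in $\tau$, apply Lemma \ref{lem:haussler} to the functions $h(x_i,y,\cdot)$, with the measure $u_Y$ and with $\eta=\theta^{r+1}/r$. A largest class of the common refinement is a set $Y''\subseteq Y'$ of size at least $(\theta^{r+1}/60r)^{dr}|Y'|$ such that $|Z(y)\triangle Z(y')|\leq\theta^{r+1}|Y|$ for all $y,y'\in Y''$. Fix $y_0\in Y''$ and set $Y_1=Z(y_0)$. For every $y\in Y''$ we have $|Z(y)\triangle Y_1|\leq\theta|Y_1|$, and hence
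\begin{equation}\label{eq:common}
(\mu\times u_{Y_1})\{(x,z):h(x,y,z)\neq g_y(x)\}\leq 2\theta(1+\theta)+\theta\leq 4\theta.
\end{equation}

Finally, we remove the dependence of $g_y$ on $y$. Averaging \eqref{eq:common} over $y$ and using Markov's inequality, we find $z_0\in Y_1$ such that $\mu(h(\cdot,y,z_0)\neq g_y)\leq 8\theta$ for at least half of the vertices $y\in Y''$. Apply Lemma \ref{lem:haussler} to the functions $h(\cdot,y,z_0)$ for these $y$, with the measure $\mu$ and with $\eta=\theta$. This gives a set $Y_0$ of size at least $(\theta/60)^d|Y''|/2$ and a function $g$ such that $\mu(g_y\neq g)\leq 9\theta$ for all $y\in Y_0$. Together with \eqref{eq:common}, this proves \eqref{eq:box}. Since $r=O_d(K)$, both $Y_0$ and $Y_1$ have size at least $2^{-O_d(K^3)}|Y|$.
\end{proof}

The relative sizes of $Y_0$ and $Y_1$ may be much smaller than the error in \eqref{eq:box}. When we iterate, we must therefore prevent the later sets from falling inside the earlier errors. A random choice achieves this.

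\begin{corollary}\label{cor:box}
Under the hypotheses of Lemma \ref{lem:box}, there is a random triple $(Y_0,Y_1,g)$, with $Y_0,Y_1\subseteq Y$, such that the following hold. Every outcome satisfies \eqref{eq:box} and $|Y_0|,|Y_1|\geq 2^{-C_1K^3-1}|Y|$, and $\E[u_{Y_i}]\leq 4u_Y$ for $i\in\{0,1\}$.
\end{corollary}

\begin{proof}
Let $s=\lceil 2^{-C_1K^3-1}|Y|\rceil$. As long as at least half of $Y$ remains, apply Lemma \ref{lem:box} to the remaining set. By averaging, we can shrink $Y_0$ and $Y_1$ to size exactly $s$ while keeping \eqref{eq:box}. Record the resulting triple, and remove $Y_0\cup Y_1$.

At least $|Y|/4s$ triples are recorded, and each vertex occurs in at most one of them. Choose one of the recorded triples uniformly at random.
\end{proof}

\subsection{Homogeneous sets of leaves}\label{ss:trees}

In this subsection, $f$ assigns a value $f(\alpha,\sigma)\in\{0,1\}$ to each leaf $\alpha\in\{0,1\}^m$ and each node $\sigma$ with $|\sigma|<m$. We say that $f$ is \emph{$q$-bounded} if for every leaf $\alpha$ and every $0\leq j<m$, the sequence
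\begin{equation}\label{eq:trace}
(f(\beta,\alpha|i))_{j<i<m}
\end{equation}
takes at most $q$ values as $\beta$ ranges over the leaves with $|\alpha\wedge\beta|=j$.

\begin{lemma}\label{lem:tree}
Let $t,q\geq 2$ and $m$ be integers, and set
$$
Q=q^2(m+1)^2,\qquad F=\lceil 2t^4\log Q\rceil,\qquad\Lambda=6F+7.
$$
Suppose that $m\geq 2\Lambda t^2$ and that $f$ is $q$-bounded. Then there are a set of at least $t/2$ leaves and a value $c\in\{0,1\}$ such that $f(\alpha,\beta\wedge\gamma)=c$ for every fork $(\alpha;\beta,\gamma)$ in this set.
\end{lemma}

\begin{proof}
For positive integers $a$ and $b$, define
$$
s(a,b)=\begin{cases}\Lambda\big(2(a-1)(b-1)-1\big)&\text{if }a,b\geq 2,\\ 0&\text{otherwise.}\end{cases}
$$
This symmetric function has the following property.
\begin{enumerate}
\item[$(*)$] If $a,b\geq 2$, $n_0,n_1\geq 0$ and $n_0+n_1\geq s(a,b)-\Lambda$, then there are $a_0,a_1\geq 1$ with $a_0+a_1=a$, $s(a_0,b)\leq n_0$ and $s(a_1,b)\leq n_1$.
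\end{enumerate}
Indeed, take the largest $a_0\leq a-1$ with $s(a_0,b)\leq n_0$, and let $a_1=a-a_0$. If $a_1=1$ we are done. Otherwise $n_0<s(a_0+1,b)$ and $s(a_0+1,b)+s(a_1,b)=s(a,b)-\Lambda$, so $n_1>s(a_1,b)$.

\medskip
\noindent\emph{States.} We will repeatedly cut the grid $[t]\times[t]$ into rectangles $I\times J$. The elements of the grid are called \emph{cells}. A \emph{state} consists of a partition of the grid into rectangles, together with the following data.
\begin{itemize}
\item For each rectangle $R$, a node $\rho_R$ and a set $\Omega_R$ of leaves below $\rho_R$. For $R\neq R'$, the node $\rho_R$ is not below $\rho_{R'}$.
\item For each rectangle $R$ and each $\alpha\in\Omega_R$, a set of integers $A_R(\alpha)$.
\item For each unordered pair of distinct rectangles $R,R'$, a relation between $\Omega_R$ and $\Omega_{R'}$, and a color in $\{0,1\}$. We write $\kappa(p,p')$ for this color when $p\in R$ and $p'\in R'$.
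\end{itemize}
A \emph{copy} of the state is a map $\xi$ from cells to leaves such that $\xi(p)\in\Omega_R$ whenever $p\in R$, and such that $\xi(p)$ and $\xi(p')$ are related whenever $p$ and $p'$ are in different rectangles. No condition links two cells of the same rectangle. The \emph{density} of the state is the probability that $\xi$ is a copy, when the values $\xi(p)$ are chosen independently, with $\xi(p)$ uniform among the leaves below $\rho_R$ for $p\in R$.

We maintain the following five properties.
\begin{enumerate}[(i)]
\item In every copy $\xi$, for every rectangle $R$ and every $p\in R$,
$$
A_R(\xi(p))=\big\{i:|\rho_R|\leq i<m\text{ and }f(\xi(p'),\xi(p)|i)=\kappa(p,p')\text{ for all }p'\notin R\big\}.
$$
\item If $R=I\times J$ and $\alpha\in\Omega_R$, then $|A_R(\alpha)|\geq s(|I|,|J|)$.
\item In every copy $\xi$, if $p,p',p''$ are in three different rectangles and $(\xi(p);\xi(p'),\xi(p''))$ is a fork, then $f(\xi(p),\xi(p')\wedge\xi(p''))=\kappa(p,p')$.
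\item If $\kappa(p,p')=1$, then $p$ and $p'$ have different first coordinates. If $\kappa(p,p')=0$, then they have different second coordinates.
\item The density is at least $Q^{-4N}$, where $N$ is the number of unordered pairs of cells in different rectangles.
\end{enumerate}
Since $N\leq t^4/2$, property (v) implies that the density is at least $2^{-F}$.

We begin with a single rectangle $R$. Its node is the empty string, $\Omega_R$ is the set of all leaves, and $A_R(\alpha)=\{0,\ldots,m-1\}$. Properties (i)--(v) hold because $m\geq s(t,t)$.

Suppose now that a state with density $\pi$ satisfies (i)--(v), and that it has a rectangle $R=I\times J$ with $a=|I|\geq 2$ and $b=|J|\geq 2$. Write $w=ab$ and $s=s(a,b)$, and note that $s\geq\Lambda$. We will cut $R$ in two while keeping (i)--(v).

\medskip
\noindent\emph{Candidate cuts.} Let $v$ be a node below $\rho_R$, of length $j<m$. For $e\in\{0,1\}$, let $\Omega_e$ be the set of $\alpha\in\Omega_R$ below $ve$ for which $j$ is one of the $\Lambda$ smallest elements of $A_R(\alpha)$. For such $\alpha$, at least $s-\Lambda$ elements of $A_R(\alpha)$ are greater than $j$.

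For each leaf $\alpha$, fix a numbering by elements of $[q]$ of the sequences \eqref{eq:trace}. The \emph{label} of a pair $(\alpha_0,\alpha_1)\in\Omega_0\times\Omega_1$ is the tuple $(\iota_0,\iota_1,n_0,n_1)$, where $\iota_e$ is the number assigned to the sequence $(f(\alpha_{1-e},\alpha_e|i))_{j<i<m}$ in the numbering for $\alpha_e$, and
$$
n_e=|\{i\in A_R(\alpha_e):i>j\text{ and }f(\alpha_{1-e},\alpha_e|i)=1\}|.
$$
All labels belong to the set $[q]^2\times\{0,\ldots,m\}^2$, which has size $Q$.

To each possible label $\lambda=(\iota_0,\iota_1,n_0,n_1)$ we associate a color $c_\lambda$ and a cut $R=R_0\cup R_1$.
\begin{itemize}
\item If $n_0+n_1\geq s-\Lambda$, set $c_\lambda=1$. Use $(*)$ to partition $I$ into nonempty sets $I_0,I_1$ with $s(|I_e|,b)\leq n_e$, and let $R_e=I_e\times J$.
\item Otherwise, set $c_\lambda=0$. The numbers $n_e'=s-\Lambda-n_e$ are positive and their sum is at least $s-\Lambda$. Use $(*)$ to partition $J$ into nonempty sets $J_0,J_1$ with $s(a,|J_e|)\leq n_e'$, and let $R_e=I\times J_e$.
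\end{itemize}

The pair $(v,\lambda)$ defines a new state, in which $R$ is replaced by $R_0$ and $R_1$. Set $\rho_{R_e}=ve$. Give the pair $R_0,R_1$ the color $c_\lambda$, and relate $\alpha_0\in\Omega_0$ to $\alpha_1\in\Omega_1$ if their label is $\lambda$. Let $\Omega_{R_e}$ be the set of elements of $\Omega_e$ which are related to some element of $\Omega_{1-e}$. Relations and colors between $R_e$ and the other rectangles are inherited from $R$. For $\alpha\in\Omega_{R_e}$, choose any $\beta\in\Omega_{1-e}$ related to $\alpha$, and set
$$
A_{R_e}(\alpha)=\{i\in A_R(\alpha):i>j\text{ and }f(\beta,\alpha|i)=c_\lambda\}.
$$
This set does not depend on $\beta$, because $\alpha$ and $\iota_e$ determine the sequence \eqref{eq:trace}.

Every copy of the new state is a copy of the old one. This and the last remark give (i). Properties (ii) and (iv) hold by the choice of the cut. The only new case of (iii) has $p\notin R$, with one of $p',p''$ in $R_0$ and the other in $R_1$. In this case $\xi(p')\wedge\xi(p'')=v$ and $j\in A_R(\xi(p'))$, so (iii) follows from (i) for the old state. It remains to choose $(v,\lambda)$ so that (v) holds.

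\medskip
\noindent\emph{Choosing a cut.} For a set $S$ of leaves and a node $\sigma$, let $d_\sigma(S)$ be the proportion of the leaves below $\sigma$ which belong to $S$. Write $d(S)=d_{\rho_R}(S)$.

Choose the values of $\xi$ outside $R$ at random, as in the definition of density, and call the result $\xi'$. Let $S=S(\xi')$ be the set of leaves $\alpha$ such that sending every cell of $R$ to $\alpha$ extends $\xi'$ to a copy. The copies extending $\xi'$ are exactly the extensions which map $R$ into $S$. Hence $\pi=\E[d(S)^w]$. The choices of $\xi'$ with $d(S)\geq\pi/2$ contribute at least $\pi/2$ to this expectation. Fix such a $\xi'$, so that $\log(1/d(S))\leq F+1$.

Call a node $\sigma$ below $\rho_R$, with $|\sigma|<m$, \emph{allowed} if $f(\xi'(p'),\sigma)=\kappa(p,p')$ for all $p\in R$ and $p'\notin R$. Call it \emph{marked} if it is allowed and fewer than $\Lambda$ of its proper prefixes are allowed. By (i) and (ii), every $\alpha\in S$ has exactly $\Lambda$ marked prefixes, and their lengths are the $\Lambda$ smallest elements of $A_R(\alpha)$. Call $\sigma$ \emph{balanced} if $d_\sigma(S)>0$ and at least a quarter of the elements of $S$ below $\sigma$ lie below each of its children. Call it \emph{good} if it is both marked and balanced.

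Let $\alpha$ be uniform in $S$. Its entropy is $m-|\rho_R|-\log(1/d(S))$. Given a prefix of $\alpha$, the next bit has entropy at most $1$, and it has entropy less than $5/6$ if the prefix is not balanced. By the chain rule, the expected number of proper prefixes of $\alpha$ which are below $\rho_R$ and not balanced is at most $6(F+1)=\Lambda-1$. So the expected number of good prefixes of $\alpha$ is at least $1$. There is therefore a $j$ such that $\alpha|j$ is good with probability at least $1/m$.

Let $\E_v$ denote the average over the nodes $v$ of length $j$ below $\rho_R$. We have just shown that $\E_v[1_{v\text{ good}}\,d_v(S)]\geq d(S)/m$, and Jensen's inequality gives
\begin{equation}\label{eq:good}
\E_v\big[1_{v\text{ good}}\,d_v(S)^w\big]\geq\big(d(S)/m\big)^w.
\end{equation}

Suppose $v$ is good, and let $S_e$ be the set of elements of $S$ below $ve$. Then $S_e\subseteq\Omega_e$ and $d_{ve}(S)\geq d_v(S)/2$. Some label $\lambda$ occurs on at least a $1/Q$ proportion of $S_0\times S_1$. Let $w_e=w_e(\lambda)=|R_e|$, so that $w_0+w_1=w$. Choose $w_0$ elements of $S_0$ and $w_1$ elements of $S_1$ uniformly and independently. By two applications of Jensen's inequality, all $w_0w_1$ pairs have label $\lambda$ with probability at least $Q^{-w_0w_1}$. So, given $\xi'$, the probability of obtaining a copy of the state defined by $(v,\lambda)$ is at least $Q^{-w_0w_1}(d_v(S)/2)^w$.

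Let $\pi(v,\lambda)$ be the density of this state. Combining the last bound with \eqref{eq:good} and averaging over $\xi'$, we obtain
$$
\sum_j\E_v\sum_\lambda Q^{w_0(\lambda)w_1(\lambda)}\pi(v,\lambda)\geq\frac{\pi}{2}(2m)^{-w}.
$$
There are at most $m$ values of $j$ and $Q$ labels. Thus for some $(v,\lambda)$,
$$
\pi(v,\lambda)\geq\frac{\pi\,(2m)^{-w}Q^{-w_0w_1}}{2mQ}\geq\pi Q^{-4w_0w_1},
$$
where we used $w\leq 2w_0w_1$ and $(2m)^2\leq Q$. The cut increases $N$ by exactly $w_0w_1$, so (v) holds.

\medskip
\noindent\emph{Conclusion.} Continue until every rectangle $I\times J$ has $|I|=1$ or $|J|=1$. By (v), the final state has a copy $\xi$. Suppose that the rectangles with $|I|=1$ cover at least half of the grid. Then some line $[t]\times\{y\}$ contains at least $t/2$ of their cells. These cells lie in different rectangles, so their images under $\xi$ are distinct. By (iv), any two of these cells have color $1$. By (iii), their images form the required set, with $c=1$. Otherwise the rectangles with $|J|=1$ cover at least half of the grid, and the same argument gives the required set with $c=0$.
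\end{proof}

\subsection{The case $k=3$}\label{ss:three}

\begin{proof}[Proof of Theorem \ref{thm:main2} for $k=3$]
Set $t=4\ell$ and $m=\lceil C_2t^6\log t\rceil$, and let $q=(m+1)^d$ and $K=30m$. If $C_2=C_2(d)$ is large enough, then $t,q,m$ satisfy the inequality in Lemma \ref{lem:tree}, and $K\geq K_0$.

We construct a random set $V_\sigma\subseteq V$ for each node $\sigma$, one level at a time, starting with $V_\emptyset=V$. Once level $j<m$ has been constructed, let
$$
\mu_j=2^{-j}\sum_{|\tau|=j}u_{V_\tau}.
$$
Independently for each $\sigma$ of length $j$, draw $(V_{\sigma0},V_{\sigma1},g_\sigma)$ from the distribution given by Corollary \ref{cor:box} for $\mu=\mu_j$ and $Y=V_\sigma$. In every outcome, each leaf $\alpha$ satisfies
\begin{equation}\label{eq:size}
|V_\alpha|\geq 2^{-(C_1K^3+1)m}|V|=2^{-O_d(m^4)}|V|.
\end{equation}

Let $(\alpha;\beta,\gamma)$ be a fork, let $\sigma=\beta\wedge\gamma$, and let $j=|\sigma|$. For $j<i\leq m$, let $e_i$ be the proportion of triples
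$$
(x,y,z)\in V_{\alpha|i}\times V_{\beta|i}\times V_{\gamma|i}
$$
with $h(x,y,z)\neq g_\sigma(x)$. The draws at the distinct nodes $\alpha|j$ and $\sigma$ are independent given the earlier levels, and $u_{V_{\alpha|j}}\leq 2^j\mu_j$. Hence $\E[e_{j+1}]\leq 4\cdot 2^j\cdot 13\cdot 2^{-K}$. For $j<i<m$, the nodes $\alpha|i$, $\beta|i$ and $\gamma|i$ are distinct, so $\E[e_{i+1}]\leq 4^3\,\E[e_i]$. It follows that $\E[e_m]\leq 13\cdot 2^{6m-K}$.

Write $e(\alpha;\beta,\gamma)$ for $e_m$. There are at most $2^{3m}$ forks, so we may fix an outcome in which
\begin{equation}\label{eq:errors}
\sum_{\text{forks}}e(\alpha;\beta,\gamma)\leq 13\cdot 2^{9m-K}\leq 2^{-20m}.
\end{equation}

Now choose $x_\alpha\in V_\alpha$ uniformly and independently for each leaf $\alpha$. By \eqref{eq:errors}, with probability at least $1-2^{-20m}$ we have
\begin{equation}\label{eq:exact}
h(x_\alpha,x_\beta,x_\gamma)=g_{\beta\wedge\gamma}(x_\alpha)\qquad\text{for every fork }(\alpha;\beta,\gamma).
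\end{equation}
Given a set $P$ of $2\ell$ leaves and $\alpha\in P$, define
$$
W_\alpha(P)=\{x\in V_\alpha:g_{\beta\wedge\gamma}(x)=g_{\beta\wedge\gamma}(x_\alpha)\text{ for all distinct }\beta,\gamma\in P\}.
$$
Call $\alpha$ \emph{atypical for $P$} if $|W_\alpha(P)|<2^{-4m}|V_\alpha|$. There are $2\ell-1$ nodes of the form $\beta\wedge\gamma$ with $\beta,\gamma\in P$ distinct. So $W_\alpha(P)$ is the part containing $x_\alpha$ in a fixed partition of $V_\alpha$ into at most $2^{2\ell}\leq 2^m$ parts, and $\alpha$ is atypical for $P$ with probability at most $2^{-3m}$. For fixed $P$, these events are independent. The probability that some $P$ has at least $\ell$ atypical elements is therefore at most
$$
2^{2\ell m}\cdot 2^{2\ell}\cdot 2^{-3m\ell}<1/2.
$$
Fix a choice of the vertices $x_\alpha$ for which there is no such $P$ and \eqref{eq:exact} holds.

Define $f(\alpha,\sigma)=g_\sigma(x_\alpha)$. We check that $f$ is $q$-bounded. Fix a leaf $\alpha$ and $j<m$. For $j<i<m$, let $\gamma_i$ be obtained from $\alpha$ by changing its $(i+1)$st bit. If $|\alpha\wedge\beta|=j$, then $(\beta;\alpha,\gamma_i)$ is a fork and $\alpha\wedge\gamma_i=\alpha|i$. By \eqref{eq:exact},
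$$
f(\beta,\alpha|i)=h(x_\alpha,x_\beta,x_{\gamma_i}).
$$
Lemma \ref{lem:sauer}, applied in the link of $x_\alpha$, shows that there are at most $(m+1)^d=q$ such sequences as $\beta$ varies.

By Lemma \ref{lem:tree}, there are a set $P$ of $2\ell$ leaves and $c\in\{0,1\}$ such that $g_{\beta\wedge\gamma}(x_\alpha)=c$ for every fork $(\alpha;\beta,\gamma)$ in $P$. Choose $\ell$ elements of $P$ which are not atypical, and consider the corresponding sets $W_\alpha=W_\alpha(P)$. For each fork $(\alpha;\beta,\gamma)$ among these elements, $g_{\beta\wedge\gamma}$ is equal to $c$ on all of $W_\alpha$. Therefore
$$
(u_{W_\alpha}\times u_{W_\beta}\times u_{W_\gamma})(h\neq c)\leq 2^{12m}e(\alpha;\beta,\gamma).
$$
By \eqref{eq:errors}, these quantities sum to at most $2^{-8m}\leq 1/\ell$. By \eqref{eq:size}, each $W_\alpha$ has size at least $2^{-O_d(m^4)}|V|$. Since $m^4=O_d(\ell^{24}\log^4\ell)=O_d(\ell^{25})$, these sets form the required system.
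\end{proof}

\subsection{Higher uniformities}\label{ss:higher}

\begin{proof}[Proof of Theorem \ref{thm:main2} for $k\geq 4$]
We use induction on $k$. By the induction hypothesis and Lemma \ref{lem:system}(b), there is an integer $M$ with $\ell\leq M\leq\twr_{k-2}(O_{k,d}(\ell^{25}))$ such that every $(k-1)$-graph on $M$ vertices with slicewise VC-dimension at most $d$ has a clique or an independent set of size $\ell$. Set $\eta=1/(4\ell(M+1)^k)$.

We run a random process with $M$ steps. After step $i$ we have sets $X_1,\ldots,X_i,Y\subseteq V$ and a value $\chi(J)\in\{0,1\}$ for each $(k-1)$-subset $J$ of $[i]$. Initially $Y=V$. Step $i$ is as follows.
\begin{enumerate}[(1)]
\item Let $X_i$ be a copy of $Y$.
\item For each $(k-1)$-subset $J$ of $[i]$ containing $i$, apply Proposition \ref{prop:partition} with parameter $\eta$ to the sets $(X_j)_{j\in J}$ and $Y$. Call the approximating function $h_J$.
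\item For each of the $i+1$ sets separately, take the common refinement of the partitions it has received in this step. Replace the set by a random part, chosen with probability proportional to its size. These $i+1$ choices are independent.
\item For each $J$ as in (2), let $\chi(J)$ be the constant value of $h_J$ on the new product $\prod_{j\in J}X_j\times Y$.
\end{enumerate}
After step $M$, set $X_{M+1}=Y$.

When $\chi(J)$ is defined, the expected proportion of $\prod_{j\in J}X_j\times Y$ on which $h\neq\chi(J)$ is at most $\eta$. Later applications of (3) do not change this expectation, since they preserve the uniform measure on a product in expectation. The same holds with $X_l$ in place of $Y$ once $X_l$ has been created. Thus, at the end of the process, the sum
$$
\Sigma=\sum_{J}\ \sum_{\max J<l\leq M+1}\Big(\prod_{j\in J}u_{X_j}\times u_{X_l}\Big)(h\neq\chi(J))
$$
has expectation at most $(M+1)^k\eta=1/(4\ell)$. So $\Sigma\leq 1/\ell$ with probability at least $3/4$.

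Each refinement in (3) has at most $T=2^{M^k\eta^{-B}}$ parts, and at most $(M+1)^2$ random choices are made in total. With probability at least $3/4$, every chosen part has relative size at least $1/(4(M+1)^2T)$. Fix an outcome with both properties. Then each $X_i$ has size at least $2^{-M^{O_{k,d}(1)}}|V|$.

Since $\Sigma<1$, there are vertices $x_i\in X_i$ such that $\chi(J)=h((x_j)_{j\in J},x_{M+1})$ for all $J$. Hence $\chi$ defines a $(k-1)$-graph on $[M]$ of slicewise VC-dimension at most $d$. By the choice of $M$, there is a set $P\subseteq[M]$ of size $\ell$ on whose $(k-1)$-subsets $\chi$ is constant. As $\Sigma\leq 1/\ell$, the sets $(X_i)_{i\in P}$ form an $(\ell,\gamma)$-system with $\gamma^{-1}=2^{M^{O_{k,d}(1)}}$. Because $k\geq 4$, this is at most $\twr_{k-1}(C\ell^{25})$ for a suitable $C=C(k,d)$.
\end{proof}

\section{Proof of the lower bounds}

We begin with $k=3$. The hypergraph below is a version of a one-dimensional example from \cite{CFPSS}.

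\begin{proposition}
If $d\geq 8$ and $0<\e\leq 1/6$, then $\delta_{3,d}(\e)\leq 2^{2-1/(6\e)}$.
\end{proposition}

\begin{proof}
Let $m=\lfloor 1/(6\e)\rfloor$, and let $n$ be a large multiple of $2^m$. For each $\alpha\in\{0,1\}^m$, take $n/2^m$ vertices and give them the value $\sum_i\alpha_i10^{-i}$. Three vertices with values $x\leq y\leq z$ form an edge if $z-y>y-x$.

Two vertices with values $x\leq y$ form an edge with exactly those other vertices whose values lie in $(2x-y,(x+y)/2)\cup(2y-x,\infty)$. If the vertices are ordered by value, then every neighborhood in every link is a union of at most four intervals. So the slicewise VC-dimension is at most $8$.

Let $U$ be a set of at least $2^{1-m}n$ vertices, and let $\nu$ be the distribution of the string of a random vertex of $U$. Every string has $\nu$-measure at most $1/2$. For a node $\sigma$, write $\nu(\sigma)$ for the measure of the set of leaves below $\sigma$. A triple with one vertex below $\sigma1$ and two vertices below $\sigma0$ is an edge. Hence the edge density of $U$ is at least $3\sum_\sigma\nu(\sigma1)\nu(\sigma0)^2-o(1)$.

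Let $\alpha$ and $\beta$ be independent with distribution $\nu$, and let $<$ be the lexicographic order. A leaf is below $\sigma1$ for at most $m$ nodes $\sigma$, so the Cauchy--Schwarz inequality gives
$$
\sum_\sigma\nu(\sigma1)\nu(\sigma0)^2=\E_\alpha\sum_{\sigma:\,\alpha\text{ below }\sigma1}\nu(\sigma0)^2\geq\frac1m\,\E_\alpha\big[\PP(\beta<\alpha\mid\alpha)^2\big]\geq\frac{\PP(\beta<\alpha)^2}{m}\geq\frac1{16m}.
$$
Thus the edge density of $U$ is at least $9\e/8-o(1)$. Exchanging the roles of $0$ and $1$ gives the same bound for the density of non-edges. So $U$ is not $\e$-homogeneous when $n$ is large.
\end{proof}

For general $k$ we use the following result.

\begin{theorem}[Conlon--Fox--Pach--Sudakov--Suk {\cite[Theorem 1.2]{CFPSS}}]\label{thm:cfpss}
For every $k\geq 3$ there is $c'>0$ such that for all large $s$, there is a semi-algebraic $k$-graph on at least $\twr_{k-1}(c's)$ vertices with no clique or independent set of size $s$. Its dimension and description complexity are bounded in terms of $k$.
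\end{theorem}

The relations in \cite{CFPSS} are defined on increasing tuples from a sequence of points. They become symmetric if the position in the sequence is added as a further coordinate. Semi-algebraic families of bounded complexity have bounded VC-dimension (see \cite[Chapter 10]{Matousek}), so these $k$-graphs have slicewise VC-dimension at most some $d_0=d_0(k)$.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
Let $s=\lfloor(2\e)^{-1/k}\rfloor$, let $H_0$ be the $k$-graph from Theorem \ref{thm:cfpss}, and let $N$ be its number of vertices. Replace each vertex of $H_0$ by a class of $n/N$ vertices, where $n$ is a large multiple of $N$. A $k$-set is an edge if its elements lie in $k$ distinct classes which form an edge of $H_0$. The resulting $k$-graph has slicewise VC-dimension at most $d_0$.

Suppose that $U$ is an $\e$-homogeneous set with $|U|\geq s^2n/N$, and choose a random $s$-subset of $U$. The probability that it has two vertices in the same class is at most $\binom s2/s^2<1/2$. The probability that it contains a $k$-set of the minority kind is at most $\binom sk\e\leq 1/2$. So $H_0$ has a clique or an independent set of size $s$, a contradiction. Hence $\delta_{k,d}(\e)^{-1}\geq N/s^2$ for all $d\geq d_0$. This is at least $\twr_{k-1}(c\e^{-1/k})$ for a suitable $c=c(k)>0$ and all small $\e$.
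\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:partition}}

Set $\zeta=\eta/(6k^2)$, $q=(60/\zeta)^d$ and $X=X_1\times\cdots\times X_{k-1}$. For $y,y'\in X$, let
$$
D(y,y')=u_{X_k}\big(h(y,\cdot)\neq h(y',\cdot)\big).
$$
By Lemma \ref{lem:haussler}, each axis-parallel line in $X$ can be partitioned into at most $q$ classes of $D$-diameter at most $\zeta$. Call a class \emph{small} if it occupies less than a $\zeta/q$ proportion of its line. In each direction, the small classes cover at most a $\zeta$ proportion of $X$.

Start at a uniformly random $y\in X$. For $i=1,\ldots,k-1$ in turn, move to a uniformly random point in the class of the current point in direction $i$. Every point visited is uniform in $X$, so the walk uses a small class with probability at most $k\zeta$. Call $y$ \emph{good} if the walk from $y$ avoids small classes with probability at least $1/2$. All but a $2k\zeta$ proportion of the points are good.

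A walk is determined by its two ends, and these are at distance at most $k\zeta$. Given its starting point, each walk avoiding small classes has probability at most $(q/\zeta)^{k-1}/|X|$. So the ball of radius $k\zeta$ about a good point contains at least a $(\zeta/q)^{k-1}/2$ proportion of $X$. Take a maximal set $Z$ of good points at pairwise distance greater than $2k\zeta$. Then $|Z|\leq 2(q/\zeta)^{k-1}$, and every good point is within $2k\zeta$ of $Z$.

Partition $X_k$ according to the values of the functions $h(z,\cdot)$ for $z\in Z$. There are at most $2^{|Z|}\leq 2^{\eta^{-B}}$ parts, for a suitable $B=B(k,d)$. Let $(y,x)$ be uniform in $X\times X_k$, and let $x'$ be uniform in the part containing $x$. For good $y$, we compare $h(y,\cdot)$ with $h(z,\cdot)$ for a nearest $z\in Z$. This shows that $h(y,x)\neq h(y,x')$ with probability at most $2k\zeta+2\cdot 2k\zeta=6k\zeta$.

Partition each of $X_1,\ldots,X_{k-1}$ in the same way. Take a uniformly random $k$-tuple, and resample its coordinates one at a time within their parts. Each intermediate tuple is uniform, so the first and last tuples have different values of $h$ with probability at most $6k^2\zeta=\eta$. Given the product of parts in which they lie, these two tuples are independent and uniform. Since $\min\{a,1-a\}\leq 2a(1-a)$ for $a\in[0,1]$, the function taking the majority value of $h$ on each product of parts differs from $h$ on at most an $\eta$ proportion of the tuples. \qed

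\end{document}
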